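\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Bs}{B^{\mathrm{sym}}}
\newcommand{\tv}[1]{\| #1 \|_{tv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{system}{System}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

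\begin{document}

\title{Lagrangian chaos in stochastic fluid mechanics\\ by a finite-time coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian, Blumenthal and Punshon-Smith proved that the Lagrangian flow has a positive Lyapunov exponent for four randomly forced fluid models, among them the Navier-Stokes equations on $\T^2$ and their hyper-viscous version on $\T^3$. We give a short proof of their theorem, for all four models and every initial condition. We show that it is enough for the joint law of velocity, particle and Jacobian to depend continuously on the initial state, in total variation, at a single recurrent point. For the two PDE models this continuity follows from Girsanov's theorem and an explicit feedback, which makes two solutions starting near a plane wave meet exactly. The proof uses neither Malliavin calculus, nor the Multiplicative Ergodic Theorem, nor a classification of invariant projective measures.
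\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and outline}\label{sec:intro}

A particle carried by a divergence-free velocity field $u_t$ on $\T^d=(\R/2\pi\Z)^d$, $d\in\{2,3\}$, moves along the flow $\phi^t$ given by
\begin{equation}\label{eq:flow}
\frac{\dd}{\dd t}\phi^t(x)=u_t(\phi^t(x)),\qquad \phi^0(x)=x .
\end{equation}
We are concerned with velocities that solve a randomly forced equation of Navier-Stokes type, and with the property known as \emph{Lagrangian chaos}:
\[
\lim_{t\to\infty}\frac1t\log|D_x\phi^t|=\lambda^+>0\qquad\text{almost surely.}
\]
Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} established this for the four models listed below. For the two infinite-dimensional ones, their proof combines the Multiplicative Ergodic Theorem, Ledrappier's form of Furstenberg's criterion \cite{Led}, a classification of continuous invariant families of projective measures, and a strong Feller theorem obtained by Malliavin calculus.

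Our purpose is to prove the same theorem without these tools. The main step is an energy estimate for a feedback control. It allows two copies of the system that start with \emph{different} Jacobians to end with the same velocity, particle position and Jacobian. Positivity of the exponent then follows from a short Hilbert space argument.

\subsection{Setup and assumptions}

The models and hypotheses are those of \cite{BBPS}.

\subsubsection{Probabilistic framework}

Let $\Hbf^r$ be the space of mean-zero, divergence-free fields on $\T^d$ for which $\|u\|_r^2=\sum_k|k|^{2r}|\hat u(k)|^2$ is finite. For each pair $\pm k\in\Z^d\setminus\{0\}$, let $\varphi_k,\varphi_{-k}$ be the functions $\sin(k\cdot x),\cos(k\cdot x)$ in some order. Let $\gamma_k^1,\dots,\gamma_k^{d-1}$ be an orthonormal basis of $k^\perp$. The noise is
\[
QW_t=\sum_{k,i}q_k\,\varphi_k\gamma_k^i\,W^{k,i}_t,\qquad |q_k|\le C|k|^{-\alpha},\qquad \alpha>\frac{5d}{2},
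\]
where the $W^{k,i}$ are independent Brownian motions on a filtered space $(\Omega,\F,(\F_t),\PP)$. We call the mode $k$ \emph{forced} if $q_k\neq0$.

\begin{assumption}[Low modes]\label{a:low}
Every $k$ with $|k|_\infty=1$ is forced.
\end{assumption}

\begin{assumption}[High modes]\label{a:high}
For some integer $L\ge2$ and some $c>0$, we have $|q_k|\ge c|k|^{-\alpha}$ whenever $|k|_\infty\ge L$.
\end{assumption}

No lower bound is imposed on the modes with $1<|k|_\infty<L$.

\subsubsection{Fluid mechanics models}

Let $B(u,v)$ be the Leray projection of $u\cdot\nabla v$. Let $\Pi_N$ be the projection onto the space $\Hbf_N$ spanned by the modes with $|k|_\infty\le N$. Fix $\nu,\nu'>0$ and $\sigma\in(\frac d2+2,\alpha-\frac d2)$. Each model is an equation
\begin{equation}\label{eq:u}
\dd u_t=-\big(Au_t+B(u_t,u_t)\big)\,\dd t+Q\,\dd W_t
\end{equation}
on a phase space $\hat\Hbf$, and Assumption \ref{a:low} holds in all of them.

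\begin{system}[Stokes]\label{sys:stokes}
Finitely many modes are forced, $\hat\Hbf$ is their span, $A=-\Delta$, and $B$ is replaced by $0$.
\end{system}

\begin{system}[Galerkin-Navier-Stokes]\label{sys:gal}
Here $\hat\Hbf=\Hbf_N$ with $N\ge3$, $A=-\nu\Delta$, and $B,Q$ are replaced by $\Pi_NB,\Pi_NQ$.
\end{system}

\begin{system}[2D Navier-Stokes]\label{sys:2d}
Here $d=2$, $\hat\Hbf=\Hbf^\sigma$, $A=-\nu\Delta$, and Assumption \ref{a:high} holds.
\end{system}

\begin{system}[3D hyper-viscous Navier-Stokes]\label{sys:3d}
Here $d=3$, $\hat\Hbf=\Hbf^\sigma$, $A=-\nu\Delta+\nu'\Delta^2$, and Assumption \ref{a:high} holds.
\end{system}

\subsubsection{Well-posedness and stationary measures}

Put $s=\alpha-1$. We work in the space $X=\Hbf^s$ for Systems \ref{sys:2d}--\ref{sys:3d} and $X=\hat\Hbf$ for Systems \ref{sys:stokes}--\ref{sys:gal}, with norm $\|\cdot\|=\|\cdot\|_s$. Since $s>\frac d2+3$, the space $X$ embeds in $C^3$. Equation \eqref{eq:u} is understood in the mild form
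\begin{equation}\label{eq:mild}
u_t=e^{-tA}u_0+\Gamma_t-\int_0^te^{-(t-r)A}B(u_r,u_r)\,\dd r,
\end{equation}
where $\Gamma_t=\int_0^te^{-(t-r)A}Q\,\dd W_r$ is a centered Gaussian process with continuous paths in $X$. The following facts are standard (see \cite{KS} for System \ref{sys:2d}). A proof covering all four systems is in Appendix \ref{app}.

\begin{proposition}\label{prop:wp}
Each of Systems \ref{sys:stokes}--\ref{sys:3d} has the following properties.
\begin{itemize}
\item[(a)] For $u_0\in\hat\Hbf$ and any path $\Gamma\in C([0,T];X)$ with $\Gamma_0=0$, equation \eqref{eq:mild} has a unique solution $u\in C([0,T];\hat\Hbf)$, and $u_t\in X$ for $t>0$. For $u_0\in X$, the map $(u_0,\Gamma)\mapsto u\in C([0,T];X)$ is Lipschitz on bounded sets.
\item[(b)] If $\Gamma=0$, then $\|u_t\|\to0$ as $t\to\infty$, uniformly for $u_0$ in bounded subsets of $X$.
\item[(c)] For $u_0\in X$, the solution of \eqref{eq:u} satisfies $\sup_{t\ge0}\EE\|u_t\|^2<\infty$.
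\item[(d)] The Markov process $(u_t)$ has a stationary measure $\mu$ with $\mu(X)=1$ and $\int\|u\|^2\,\dd\mu<\infty$.
\end{itemize}
\end{proposition}

Write $x_t=\phi^t(x_0)$ and call $z_t=(u_t,x_t)$ the \emph{Lagrangian process}. Since $\phi^t$ preserves volume, $\bar\mu=\mu\times\Leb$ is stationary for it, where $\Leb$ is normalized Lebesgue measure on $\T^d$. We do not assume that $\mu$ is unique.

\subsection{Statement and discussion of results}

\begin{theorem}[Positive Lyapunov exponent]\label{thm:main}
For each of Systems \ref{sys:stokes}--\ref{sys:3d} there is a deterministic $\lambda^+>0$ such that, for every $u_0\in\hat\Hbf$ and every $x\in\T^d$,
\[
\lim_{t\to\infty}\frac1t\log|D_x\phi^t|=\lambda^+\qquad\text{almost surely.}
\]
Moreover, $\bar\mu$ is the only stationary measure of the Lagrangian process. In particular, $\mu$ is unique.
\end{theorem}

\begin{corollary}[Growth of every vector]\label{cor:dir}
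For every $u_0\in\hat\Hbf$, $x\in\T^d$ and $v\in\R^d\setminus\{0\}$, almost surely $\frac1t\log|D_x\phi^t v|\to\lambda^+$.
\end{corollary}

These statements contain Theorem 1.5 and Corollary 1.6 of \cite{BBPS} (numbered as in the 2018 preprint), where $u_0$ is taken in $\operatorname{supp}\mu$. We do not revisit the applications to passive scalars given there.

\begin{remark}[Later work]
Cooperman and Rowan \cite{CR} proved Lagrangian chaos for the 2D Navier-Stokes equations with finitely many forced modes, using Malliavin calculus and Ledrappier's criterion. Chen and Zheng \cite{CZ} simplified the Malliavin analysis, by means of a finite-dimensional partial Malliavin matrix, when all modes below a viscosity-dependent threshold are forced. Nersesyan, Zhang and Zhou \cite{NZZ} treated bounded degenerate noise. These papers concern forcings different from those of Systems \ref{sys:2d}--\ref{sys:3d}. Our argument needs Assumption \ref{a:high} for those two systems, and does not recover their results.
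\end{remark}

\begin{remark}[Origin of the ideas]
Bounding a Lyapunov exponent by the norm of an averaging operator on $L^2(\R^d)$ is Furstenberg's idea \cite{Fur}. It was extended to Markov products by Virtser \cite{Vir} and Goldsheid \cite{Gol}, and \cite{LLZ} has a related approach to flows on compact manifolds. Conditioning the Jacobian on both endpoints is done in \cite{BBPS} for the finite-dimensional models, following \cite{Car,Bax}. The shear flows of Section \ref{sec:rec} and the spanning property in Lemma \ref{lem:jet} also come from \cite{BBPS}. Lemma \ref{lem:triad} is a form of the computations in \cite{EM,Rom}.

Girsanov's theorem is a familiar tool for coupling stochastic PDEs \cite{EMS,Hai}. Guillin and Wang \cite{GW} used it to couple kinetic diffusions exactly when the unforced equation is linear. In control theory, our feedback would be described as backstepping with a gain that blows up at a prescribed time (compare \cite{SWHK}). Gaining controllability by linearizing away from rest is the principle of Coron's return method \cite{Cor}. What we believe to be new is the coupling of Section \ref{sec:coupling}, and the reduction of the whole theorem to continuity at one point.
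\end{remark}

\section{Outline of the proof}\label{sec:outline}

\subsection{The two ingredients}

The Jacobian $M_t=D_{x_0}\phi^t$ solves $\dot M_t=\nabla u_t(x_t)M_t$ with $M_0=\Id$. Let $Z=X\times\T^d$. The \emph{matrix process} started at $\xi=(z,G)\in Z\times SL_d(\R)$ is $\xi_t=(z_t,M_tG)$. We write $P_t$ and $\widehat P_t$ for the transition kernels of $(z_t)$ and $(\xi_t)$.

We single out one state $z_*=(u_*,0)\in Z$. For Systems \ref{sys:stokes}--\ref{sys:gal} we take $u_*=0$. For Systems \ref{sys:2d}--\ref{sys:3d} we take a plane wave
\[
u_*(x)=a\sin(k\cdot x),\qquad a\cdot k=0,\quad |k|_\infty\ge 2L,
\]
which is chosen in Section \ref{sec:rank}. The proof rests on two facts about $z_*$.

\begin{proposition}[Continuity at one point]\label{prop:cont}
The map $\xi\mapsto\widehat P_1(\xi,\cdot)$ is continuous in total variation at $\xi_*=(z_*,\Id)$.
\end{proposition}

\begin{proposition}[Recurrence]\label{prop:rec}
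For every initial state in $Z$, almost surely some subsequence of $(z_n)_{n\in\mathbb N}$ converges to $z_*$.
\end{proposition}

Proposition \ref{prop:rec} follows from dissipation and explicit shear flows (Section \ref{sec:rec}).

\subsection{From the two ingredients to a positive exponent}

Varying $z$ in Proposition \ref{prop:cont} shows that bounded harmonic functions are continuous at $z_*$. By recurrence they are constant, so the exponent is the same for every initial condition.

Varying $G$ shows that the law of $M_1$, conditioned on $(z_0,z_1)$, overlaps its translates by matrices near the identity with positive probability. Averaging over such a law strictly contracts $L^2(\R^d)$, and this forces exponential growth. Both steps are in Section \ref{sec:abstract}.

\subsection{Hypoellipticity}

For Systems \ref{sys:stokes}--\ref{sys:gal}, Proposition \ref{prop:cont} follows from H\"ormander's theorem (Section \ref{sec:hor}).

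For Systems \ref{sys:2d}--\ref{sys:3d}, only finitely many coordinates $y$ can lack noise: the modes with $1<|k|_\infty<L$, the particle and the Jacobian. Near $\xi_*$, the remaining modes $w$ can push $\dot y$ in every direction (Section \ref{sec:rank}). The difference of two solutions therefore resembles the control system $\dot y=w$, $\dot w=f$. To bring this system to rest at time $\tau$, put $\ell=\tau-t$ and substitute
\[
y=\ell^2\eta,\qquad w=\ell(p-4\eta),\qquad\text{so that}\qquad \ell\dot\eta=-2\eta+p .
\]
If $p$ is held constant, then $\eta$ and $f$ stay bounded, while $y$ and $w$ vanish at time $\tau$. The damping $-2\eta$ leaves room for the errors made in linearizing. Section \ref{sec:coupling} uses the same substitution, with $p$ solving a parabolic equation.

\subsection{A guide to notation}

We write $|\cdot|$ for Euclidean and operator norms, and $e_1,\dots,e_d$ for the standard basis of $\R^d$. For probability measures, $\tv{\pi-\pi'}=\sup_E|\pi(E)-\pi'(E)|$; this equals $1$ exactly when they are mutually singular. If $\pi$ is the law of a random matrix $M$, then $\pi G$ is the law of $MG$. Subscripts on $\PP$ and $\EE$ indicate the initial state or law of $(z_t)$. Finally, $\Bs(u,v)=B(u,v)+B(v,u)$.

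\section{Positive Lyapunov exponents from continuity and recurrence}\label{sec:abstract}

In this section we deduce Theorem \ref{thm:main} and Corollary \ref{cor:dir} from Propositions \ref{prop:cont} and \ref{prop:rec}. Since $u_1\in X$ and $M_1$ is invertible, the Markov property at time $1$ lets us assume that $z_0\in Z$. For the same reason, every stationary measure of the Lagrangian process is carried by $Z$.

\subsection{Existence of the exponent for every initial condition}

\begin{lemma}\label{lem:01}
Let $\Lambda$ be a measurable real function of the path $(z_t)_{t\ge0}$ that is unchanged when the path is replaced by $(z_{t+1})_{t\ge0}$. Then there is a constant $c_0$ such that $\PP_z(\Lambda=c_0)=1$ for every $z\in Z$.
\end{lemma}

\begin{proof}
Fix $c\in\R$ and let $h(z)=\PP_z(\Lambda\le c)$. The Markov property gives $h(z_n)=\PP_z(\Lambda\le c\mid\F_n)$. In particular $h=P_1h$, so $h$ is continuous at $z_*$ by Proposition \ref{prop:cont}. The martingale $h(z_n)$ converges almost surely to $\mathbf 1_{\{\Lambda\le c\}}$, and by Proposition \ref{prop:rec} its limit is $h(z_*)$. Thus $\mathbf 1_{\{\Lambda\le c\}}=h(z_*)$ holds $\PP_z$-almost surely for every $z$. Now let $c$ range over the rationals.
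\end{proof}

Apply the lemma to $\limsup_n\frac1n\sum_{j<n}\psi(z_j)$, with $\psi$ bounded and measurable. By Birkhoff's theorem, the resulting constant is the integral of $\psi$ against any stationary measure. Hence $\bar\mu$ is the only one.

Next, Gr\"onwall's inequality gives
\begin{equation}\label{eq:unit}
\sup_{n\le t\le n+1}\log\big|(M_tM_n^{-1})^{\pm1}\big|\le C\int_n^{n+1}\|u_t\|\,\dd t .
\end{equation}
For every initial state the right side is almost surely $o(n)$, by Proposition \ref{prop:wp}(c), Chebyshev's inequality and the Borel-Cantelli lemma. Under $\PP_{\bar\mu}$ it is integrable. The process $\log|M_n|\ge0$ is subadditive, so Kingman's theorem \cite{Kin} shows that $\frac1n\log|M_n|$ converges $\PP_{\bar\mu}$-almost surely and in $L^1$. By \eqref{eq:unit}, the almost sure convergence holds along real times as well.

Let $\Lambda=\lim_t\frac1t\log|M_t|$ when this limit exists and is finite, and $\Lambda=-1$ otherwise. Shifting the path replaces $M_t$ by $M_{t+1}M_1^{-1}$, which does not change $\Lambda$. By Lemma \ref{lem:01}, $\Lambda$ is almost surely equal to a single constant $\lambda^+$, whatever the initial state. Evaluating under $\PP_{\bar\mu}$, we find
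\begin{equation}\label{eq:lambda}
\lambda^+=\lim_{n\to\infty}\frac1n\EE_{\bar\mu}\log|M_n|\ge0 .
\end{equation}
It remains to prove that this number is not zero.

\subsection{Positivity}

For $M\in SL_d(\R)$, let $T_Mf=f\circ M^{-1}$. This is a unitary operator on $L^2(\R^d)$, and $T_{MM'}=T_MT_{M'}$. For a probability measure $\pi$ on $SL_d(\R)$, put $T_\pi f=\int T_Mf\,\pi(\dd M)$. Then $\|T_\pi\|\le1$.

Let $G_1\in SL_d(\R)$ be diagonal with distinct positive entries. Let $G_2=OG_1O^{-1}$, where the rotation $O$ takes no coordinate axis to a coordinate axis. On the projective space $P^{d-1}$, every forward orbit of $G_1$ converges to a coordinate axis, so every $G_1$-invariant probability measure is carried by the axes. Consequently \emph{no probability measure on $P^{d-1}$ is invariant under both $G_1$ and $G_2$}. Such a pair can be chosen arbitrarily close to $\Id$.

\begin{lemma}\label{lem:gap}
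If $\tv{\pi-\pi G_i}<1$ for $i=1,2$, then $\|T_\pi\|<1$.
\end{lemma}

\begin{proof}
Suppose that $f_j$ are unit vectors with $\|T_\pi f_j\|_{L^2}\to1$. Then
\[
\int\|T_Mf_j-T_\pi f_j\|_{L^2}^2\,\pi(\dd M)=1-\|T_\pi f_j\|_{L^2}^2\to0 .
\]
Along a subsequence, $T_Mf_j-T_\pi f_j\to0$ for all $M$ in a set $S$ with $\pi(S)=1$. The sets $S$ and $SG_i$ intersect, because $\pi$ and $\pi G_i$ are not mutually singular. So there is an $M\in S$ with $MG_i\in S$, and
\[
\|T_{G_i}f_j-f_j\|_{L^2}=\|T_{MG_i}f_j-T_Mf_j\|_{L^2}\to0 .
\]
Let $\kappa_j$ be the image of $|f_j(v)|^2\dd v$ in $P^{d-1}$. The image of $|T_{G_i}f_j(v)|^2\dd v$ is $(G_i)_*\kappa_j$, so $\tv{(G_i)_*\kappa_j-\kappa_j}\to0$. Any weak limit point of $(\kappa_j)$ is then invariant under $G_1$ and $G_2$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Work under $\PP_{\bar\mu}$. Let $\pi_{z,z'}$ be the conditional law of $M_1$ given $(z_0,z_1)=(z,z')$, and set $r(z,z')=\|T_{\pi_{z,z'}}\|$. We first show that
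\begin{equation}\label{eq:lower}
\lambda^+\ge-\frac1d\,\EE_{\bar\mu}\log r(z_0,z_1).
\end{equation}
Let $Y_j=M_jM_{j-1}^{-1}$. By the Markov property, the law of $(z_0,z_1,Y_1,\dots,z_n,Y_n)$ is
\[
\bar\mu(\dd z_0)\prod_{j=1}^nP_1(z_{j-1},\dd z_j)\,\pi_{z_{j-1},z_j}(\dd Y_j).
\]
Thus, given $z_0,\dots,z_n$, the $Y_j$ are independent with laws $\pi_j=\pi_{z_{j-1},z_j}$.

Let $D$ be the unit ball of $\R^d$ and let $f$ be its indicator function, normalized in $L^2$. For $M\in SL_d(\R)$ we have $|M|\ge1$, so the set $|M|^{-1}MD$ lies in $D\cap MD$. Comparing volumes gives $\langle T_Mf,f\rangle\ge|M|^{-d}$. As $M_n=Y_n\cdots Y_1$, it follows that
\[
\EE_{\bar\mu}\big[\,|M_n|^{-d}\bigm|z_0,\dots,z_n\big]\le\langle T_{\pi_n}\cdots T_{\pi_1}f,f\rangle\le\prod_{j=1}^nr(z_{j-1},z_j).
\]
Take logarithms and use Jensen's inequality and stationarity to get $d\,\EE_{\bar\mu}\log|M_n|\ge-n\,\EE_{\bar\mu}\log r(z_0,z_1)$. With \eqref{eq:lambda}, this proves \eqref{eq:lower}.

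Since $r\le1$, it now suffices to show that $r(z_0,z_1)<1$ with positive probability. For $\bar\mu$-almost every $z$, the measure $\widehat P_1((z,G),\cdot)$ equals $P_1(z,\dd z')\,(\pi_{z,z'}G)(\dd M)$. By Proposition \ref{prop:cont}, we can choose $G_1,G_2$ as above and a neighborhood $U$ of $z_*$ so that, for $\bar\mu$-almost every $z\in U$,
\[
\int\sum_{i=1}^2\tv{\pi_{z,z'}-\pi_{z,z'}G_i}\,P_1(z,\dd z')=\sum_{i=1}^2\tv{\widehat P_1((z,\Id),\cdot)-\widehat P_1((z,G_i),\cdot)}<1 .
\]
We have $\bar\mu(U)>0$, since otherwise the stationary chain would never visit $U$, contrary to Proposition \ref{prop:rec}. So the hypothesis of Lemma \ref{lem:gap} holds for $\pi_{z_0,z_1}$ with positive probability, and $\lambda^+>0$.
\end{proof}

\subsection{Growth of every vector}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:dir}}]
Let $h(z,G)=\PP_z\big(\frac1t\log|M_tGe_1|\to\lambda^+\big)$. We must show that $h\equiv1$. We have $h=\widehat P_1h$. The matrix process commutes with right multiplication, so Proposition \ref{prop:cont} holds at $(z_*,G)$ for every $G$, and $h$ is continuous at all these points.

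For any matrix $M$, the unit vectors $v$ with $|Mv|<n^{-2}|M|$ form a set of measure $O(n^{-2})$, uniformly in $M$. By Borel-Cantelli and Fubini, for almost every unit vector $v$ we have $\PP_{z_*}$-almost surely $|M_nv|\ge n^{-2}|M_n|$ for all large $n$. By Theorem \ref{thm:main} and \eqref{eq:unit}, $h(z_*,G)=1$ for a dense set of $G$, and so for all $G$.

Now start from any $(z,G)$. Since $h$ depends on the matrix only through the direction of its first column, the bounded martingale $h(z_n,M_nG)$ equals $h(z_n,O_n)$ for some rotations $O_n$. By Proposition \ref{prop:rec} and compactness, almost surely a subsequence of $(z_n,O_n)$ converges to a point $(z_*,O)$. Hence the martingale converges to $1$, and $h(z,G)=1$.
\end{proof}

\section{Spanning conditions and Lie brackets}\label{sec:span}

\subsection{Preliminaries}

Write $\mathfrak{sl}_d$ for the trace-free matrices. For $m\in\Z^d\setminus\{0\}$, let $E_m=\{a'e^{im\cdot x}:a'\in\C^d,\ a'\cdot m=0\}$. We extend the dot product and $\Bs$ complex bilinearly.

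\begin{lemma}\label{lem:jet}
For each $x\in\T^d$, the map $h\mapsto(h(x),\nabla h(x))$ sends $\Hbf_1$ onto $\R^d\times\mathfrak{sl}_d$.
\end{lemma}

\begin{proof}
By translation we may take $x=0$. For $i\ne j$, the fields $e_i\cos x_j$ give $(e_i,0)$, and the fields $e_i\sin x_j$ give $(0,e_i\otimes e_j)$. The fields $(e_i-e_j)\sin(x_i+x_j)$ give $(0,e_i\otimes e_i-e_j\otimes e_j)$ up to off-diagonal terms.
\end{proof}

\begin{lemma}\label{lem:triad}
Let $k,k'\in\Z^d\setminus\{0\}$ and $a\in\R^d$ satisfy $|k|\ne|k'|$, $a\cdot k=0$ and $a\cdot k'\ne0$. Then $h\mapsto\Bs(ae^{ik\cdot x},h)$ is a bijection from $E_{k'}$ to $E_{k+k'}$.
\end{lemma}

\begin{proof}
The dimensions agree, so we check injectivity. Put $m=k+k'$. The image of $a'e^{ik'\cdot x}$ is $ie^{im\cdot x}$ times the projection onto $m^\perp$ of $(a\cdot k')a'+(a'\cdot k)a$. Suppose that
\[
(a\cdot k')a'+(a'\cdot k)a=c\,m\qquad\text{for some }c\in\C.
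\]
The dot products of the left side with $k$ and with $k'$ both equal $(a\cdot k')(a'\cdot k)$. Hence $0=c\,m\cdot(k-k')=c(|k|^2-|k'|^2)$, and $c=0$. It follows that $a'\cdot k=0$, and then that $a'=0$.
\end{proof}

\subsection{H\"ormander's condition for the finite-dimensional models}\label{sec:hor}

We use H\"ormander's theorem in the following form \cite{Hor,IK}. Suppose that the equation $\dd\xi=V_0(\xi)\,\dd t+\sum_{j\geq1}V_j(\xi)\circ\dd W^j$, with finitely many smooth vector fields on a connected manifold, does not explode. Let $\mathfrak L$ be the ideal generated by the $V_j$, $j\ge1$, in the Lie algebra generated by all the $V_j$, $j\geq0$. If $\mathfrak L$ spans the tangent space at every point, then the time-one transition kernel has a density $p(\xi,\xi')$ that is jointly smooth. By Scheff\'e's lemma, the kernel is then continuous in total variation at every $\xi$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:cont} for Systems \ref{sys:stokes}--\ref{sys:gal}}]
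The matrix process has drift
\[
V_0(u,x,M)=\big(-Au-B(u,u),\ u(x),\ \nabla u(x)M\big).
\]
Identify $h\in X$ with the constant field $(h,0,0)$, and let $\mathcal V=X\cap\mathfrak L$. This space contains the forced modes. The last two components of $[h,V_0]$ are $(h(x),\nabla h(x)M)$. By Lemma \ref{lem:jet}, it therefore suffices to show that $\mathcal V=X$. For System \ref{sys:stokes} there is nothing to prove.

For System \ref{sys:gal} we have $[h',[h,V_0]]=-\Pi_N\Bs(h,h')$, so $\mathcal V$ is closed under $\Pi_N\Bs$. Call $m$ \emph{good} if $E_m$ lies in the complexification of $\mathcal V$. All $m$ with $|m|_\infty=1$ are good. By Lemma \ref{lem:triad}, if $k,k'$ are good, not parallel and of different lengths, and $|k+k'|_\infty\le N$, then $k+k'$ is good.

Let $2\le|m|_\infty\le N$. If $m$ has at least two nonzero coordinates, choose $j$ with $|m_j|\ge2$ and take $k=\operatorname{sgn}(m_j)e_j$, $k'=m-k$. Then $k'$ still has at least two nonzero coordinates, so $m$ is good by induction on $\sum_j|m_j|$. If $m$ lies on the $j$th axis, take $k=e_i$ with $i\ne j$ and $k'=m-k$, which is good by the previous case.
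\end{proof}

\subsection{A rank condition for the infinite-dimensional models}\label{sec:rank}

Consider Systems \ref{sys:2d}--\ref{sys:3d}. Let $\mathcal I=\{m\in\Z^d:1<|m|_\infty<L\}$, and let $\Pi$ be the projection onto these modes. Choose $k\in\Z^d$ with $|k|_\infty\ge2L$ such that, for all $m\in\mathcal I$,
\[
k\text{ is not parallel to }m\qquad\text{and}\qquad|m-k|\ne|k| .
\]
These conditions exclude only finitely many lines and affine hyperplanes. Then choose $a\in k^\perp$ with $a\cdot m\ne0$ for all $m\in\mathcal I$. This is possible because each $k^\perp\cap m^\perp$ is a proper subspace of $k^\perp$. Set $u_*=a\sin(k\cdot x)$.

\begin{lemma}\label{lem:rank}
The map $h\mapsto\big(\Pi\Bs(u_*,h),\,h(0),\,\nabla h(0)\big)$ sends the trigonometric polynomials in $X\cap\ker\Pi$ onto $\Pi X\times\R^d\times\mathfrak{sl}_d$.
\end{lemma}

\begin{proof}
Let $m\in\mathcal I$ and $h\in E_{m-k}$. Neither $m-k$ nor $m-2k$ belongs to $\mathcal I$. Hence $\Pi h=0$ and
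\[
\Pi\Bs(u_*,h)=\tfrac1{2i}\Bs(ae^{ik\cdot x},h).
\]
By Lemma \ref{lem:triad}, these vectors fill $E_m$. Taking real parts shows that the first component is onto. If instead $h\in\Hbf_1$, then all frequencies of $\Bs(u_*,h)$ have sup norm at least $2L-1$, so the first component vanishes. Lemma \ref{lem:jet} then supplies the other two components.
\end{proof}

\section{Coupling for the matrix process}\label{sec:coupling}

Here we prove Proposition \ref{prop:cont} for Systems \ref{sys:2d}--\ref{sys:3d}. Constants $C$ are deterministic and do not depend on the parameters $\epsilon,\tau,\rho$ introduced below.

\subsection{Local form of the equation}

Fix a chart of $\T^d\times SL_d(\R)$ around $(0,\Id)$. Write a state near $\xi_*$ as $\xi=(y,w)$, where $y\in\R^n$ consists of $\Pi u$ and the coordinates of $(x,M)$, and $w=u-\Pi u$. We use the norm $|y|+\|w\|$. The matrix process solves
\begin{equation}\label{eq:local}
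\dd y=b(\xi)\,\dd t+\Pi Q\,\dd W,\qquad\dd w=\big(-Aw+F(\xi)\big)\,\dd t+(1-\Pi)Q\,\dd W .
\end{equation}
Here $b$ represents $(-A\Pi u-\Pi B(u,u),\,u(x),\,\nabla u(x)M)$ in the chart, and $F=-(1-\Pi)B(u,u)$. The map $b$ is $C^1$, because $X$ embeds in $C^3$. The map $F$ is Lipschitz on bounded sets with values in $\Hbf^{s-1}$, because $H^s$ is an algebra.

By Lemma \ref{lem:rank}, there is a linear map $R:\R^n\to X\cap\ker\Pi$, whose values are trigonometric polynomials, with $D_wb(\xi_*)R=4\,\Id$. Fix $\delta>0$ so small that, on the ball $\mathcal O$ of radius $2\delta$ around $\xi_*$, the chart is valid, $Db$ is bounded, and
\begin{equation}\label{eq:margin}
|D_wb\,R-4\,\Id|\le\tfrac12 .
\end{equation}
Let $\xi_t=(y_t,w_t)$ be the matrix process started at $\xi_*$, and let $\theta$ be the first time at which it is at distance $\delta$ from $\xi_*$. Since paths are continuous, $\theta>0$. Given $\epsilon>0$, we may therefore fix $\tau\in(0,1]$ with
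\begin{equation}\label{eq:tau}
\PP(\theta\le\tau)\le\epsilon,\qquad\tau\sup_{\mathcal O}|D_yb|\le\tfrac12 .
\end{equation}

\subsection{Construction of the control}

\begin{lemma}\label{lem:control}
Let $\tilde\xi_0$ be close enough to $\xi_*$, and put $\rho=\tau^{-2}\|\tilde\xi_0-\xi_*\|$. Then on $[0,\tau\wedge\theta)$ there are adapted processes $\tilde\xi_t\in\mathcal O$, starting at $\tilde\xi_0$, and $f_t\in\ker\Pi$ with the following properties.
\begin{itemize}
\item[(i)] The process $\tilde\xi$ solves \eqref{eq:local} with the term $f_t\,\dd t$ added to the second equation.
\item[(ii)] Almost surely, $\|\tilde\xi_t-\xi_t\|\le C\rho\,(\tau-t)$ and $\int_0^{\tau\wedge\theta}\|f_t\|_{s+1}^2\,\dd t\le C\rho^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell=\tau-t$. We define $\tilde\xi=(\tilde y,\tilde w)$ by
\begin{equation}\label{eq:ansatz}
\tilde y=y+\ell^2\eta,\qquad\tilde w=w+\ell\,(p-R\eta),
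\end{equation}
where $\eta_t\in\R^n$ and $p_t\in X\cap\ker\Pi$ solve
\begin{align}
\ell\dot\eta&=2\eta+\ell^{-1}\big(b(\tilde\xi)-b(\xi)\big),\label{eq:eta}\\
\dot p+Ap&=\ell^{-1}\big(F(\tilde\xi)-F(\xi)\big).\label{eq:p}
\end{align}
The initial values are determined by $\tilde\xi_0$ through \eqref{eq:ansatz}, and $|\eta_0|+\|p_0\|\le C\rho$. For each path of $\xi$ this is a semilinear parabolic system, whose right side is locally Lipschitz from $\R^n\times\Hbf^s$ to $\R^n\times\Hbf^{s-1}$. Picard iteration gives a unique local mild solution, which is adapted. It can be continued on $[0,\tau\wedge\theta)$ as long as $(\eta,p)$ stays bounded and $\tilde\xi$ stays away from $\partial\mathcal O$.

\medskip\noindent\emph{The equation for $\tilde\xi$.}
Equation \eqref{eq:eta} says that $\frac{\dd}{\dd t}(\tilde y-y)=b(\tilde\xi)-b(\xi)$. From \eqref{eq:p} we get
\[
\Big(\frac{\dd}{\dd t}+A\Big)(\tilde w-w)=F(\tilde\xi)-F(\xi)+f,\qquad f:=R\eta-p-R(\ell\dot\eta)-\ell AR\eta .
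\]
This proves (i).

\medskip\noindent\emph{Estimate of $\eta$.}
Denoting by a bar the average over the segment from $\xi$ to $\tilde\xi$, we have
\[
\ell^{-1}\big(b(\tilde\xi)-b(\xi)\big)=\ell\,\overline{D_yb}\,\eta+\overline{D_wb}\,(p-R\eta).
\]
Insert this in \eqref{eq:eta} and use \eqref{eq:margin} and \eqref{eq:tau} to obtain
\begin{equation}\label{eq:damp}
|\ell\dot\eta+2\eta|\le|\eta|+C\|p\| .
\end{equation}
Thus $\ell\,\eta\cdot\dot\eta\le-|\eta|^2+C|\eta|\,\|p\|$, so $|\eta|$ decreases whenever $|\eta|>C\|p\|$. Hence
\begin{equation}\label{eq:etabound}
|\eta_t|\le|\eta_0|+C\sup_{r\le t}\|p_r\| .
\end{equation}

\noindent\emph{Estimate of $p$.}
By \eqref{eq:ansatz}, $\|\tilde\xi-\xi\|\le C\ell(|\eta|+\|p\|)$. The right side of \eqref{eq:p} is therefore bounded in $\Hbf^{s-1}$ by $C(|\eta|+\|p\|)$, with no singularity at $t=\tau$. Since $A\ge-\nu\Delta$, the energy estimate in $\Hbf^s$ reads
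\[
\frac{\dd}{\dd t}\|p\|^2+\nu\|p\|_{s+1}^2\le C\big(|\eta|^2+\|p\|^2\big).
\]
Combining this with \eqref{eq:etabound} and Gr\"onwall's inequality, we find on the interval of existence that
\begin{equation}\label{eq:apriori}
\sup_t\big(|\eta_t|^2+\|p_t\|^2\big)+\int\|p_t\|_{s+1}^2\,\dd t\le C\rho^2 .
\end{equation}
In particular $\|\tilde\xi-\xi\|\le C\rho\,\ell$. For small $\rho$ this is at most $\delta/2$, so the solution exists on all of $[0,\tau\wedge\theta)$. Finally, \eqref{eq:damp} and the smoothness of the range of $R$ give $\|f\|_{s+1}\le C(|\eta|+\|p\|_{s+1})$. Together with \eqref{eq:apriori}, this proves (ii).
\end{proof}

\subsection{Change of measure}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:cont} for Systems \ref{sys:2d}--\ref{sys:3d}}]
Take $f$ from Lemma \ref{lem:control} and extend it by zero after time $\tau\wedge\theta$. By Assumptions \ref{a:low} and \ref{a:high}, $|q_m|\ge c|m|^{-\alpha}$ for all nonzero $m\notin\mathcal I$, after decreasing $c$ if necessary. Since $\Pi f=0$ and $s+1=\alpha$, we can write $f=Qg$ with $g=(g^{m,i})$ adapted and
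\[
\int_0^\tau\sum_{m,i}|g_t^{m,i}|^2\,\dd t\le C\rho^2\qquad\text{almost surely.}
\]
By Girsanov's theorem \cite[Chapter 10]{DPZ}, the components of $\tilde W=W+\int_0^\cdot g\,\dd t$ are independent Brownian motions under the probability measure $\tilde\PP=\mathcal E\,\PP$, where
\[
\mathcal E=\exp\Big(-\int_0^\tau g\cdot\dd W-\frac12\int_0^\tau|g|^2\,\dd t\Big).
\]
Since $\EE\,\mathcal E^2\le e^{C\rho^2}$, we have $\tv{\tilde\PP-\PP}\le(e^{C\rho^2}-1)^{1/2}$.

Let $\xi'$ be the matrix process started at $\tilde\xi_0$ and driven by $\tilde W$. Under $\tilde\PP$, the law of $\xi'_\tau$ is $\widehat P_\tau(\tilde\xi_0,\cdot)$. By Lemma \ref{lem:control}(i) and pathwise uniqueness, $\xi'=\tilde\xi$ on $[0,\tau\wedge\theta)$. Letting $t\uparrow\tau$ in Lemma \ref{lem:control}(ii) shows that $\xi'_\tau=\xi_\tau$ on the event $\{\theta>\tau\}$. Therefore
\[
\tv{\widehat P_\tau(\tilde\xi_0,\cdot)-\widehat P_\tau(\xi_*,\cdot)}\le\tv{\tilde\PP-\PP}+\PP(\theta\le\tau)\le(e^{C\rho^2}-1)^{1/2}+\epsilon .
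\]
Applying $\widehat P_{1-\tau}$ does not increase total variation, so the same bound holds for $\widehat P_1$. Let $\tilde\xi_0\to\xi_*$ with $\tau$ fixed, so that $\rho\to0$, and then let $\epsilon\to0$.
\end{proof}

\section{Recurrence and approximate control}\label{sec:rec}

We return to all four systems. A centered Gaussian measure on a separable Banach space charges every ball around the origin, so $0$ is in the support of the law of $\Gamma$ on $C([0,T];X)$. Let $\bar u$ be a smooth path in the span of finitely many forced modes, with $\bar u_0=0$. Then
\[
\bar u_t=\int_0^te^{-(t-r)A}(\partial_r\bar u_r+A\bar u_r)\,\dd r
\]
is a Cameron-Martin shift of $\Gamma$, so $\bar u$ is in the support as well.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:rec}}]
It suffices to show that each open neighborhood $U$ of $z_*$ is almost surely visited infinitely often by $(z_n)$.

\medskip\noindent\emph{Step 1: starting from rest.}
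Let $z_0=(0,x)$, and split $[0,1]$ into $d+1$ intervals. On the $j$th interval, $j\le d$, use the shear flow
\[
\bar u_t(x')=\beta_j(t)\cos(x'_i-c_j)\,e_j .
\]
Here $i\ne j$, the number $c_j$ is the current $i$th coordinate of the particle, and $\beta_j$ is smooth, supported inside the interval, and has integral $-x_j$. This sets the $j$th coordinate of the particle to zero and leaves the others unchanged. On the last interval use $\bar u_t=\beta(t)u_*$, where $\beta$ is smooth, vanishes near the left endpoint, and satisfies $\beta(1)=1$. The particle stays at the origin, because $u_*(0)=0$.

Each $\bar u_t$ is a plane wave in forced modes, and $B(\bar u_t,\bar u_t)=0$. So $\bar u$ solves \eqref{eq:mild} with $\Gamma=\bar u$, and it leads to $z_1=z_*$. The state $z_1$ depends continuously on $(z_0,\Gamma)$. Hence $P_1(\cdot,U)$ is lower semicontinuous, and it is positive on the compact set $\{0\}\times\T^d$. It follows that there are $c,\delta>0$ with $P_1((u,x),U)\ge c$ whenever $\|u\|\le\delta$.

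\medskip\noindent\emph{Step 2: starting from a bounded set.}
Fix $K>0$. By Proposition \ref{prop:wp}(b) and (a), there are $n_K\in\mathbb N$ and $\delta'>0$ such that $\|u_{n_K}\|\le\delta$ whenever $\|u_0\|\le K$ and $\sup_{t\le n_K}\|\Gamma_t\|\le\delta'$. The last event has positive probability. By Step 1, there is $c_K>0$ with $P_{n_K+1}((u,x),U)\ge c_K$ whenever $\|u\|\le K$.

\medskip\noindent\emph{Step 3: infinitely many visits.}
The events $\Omega_n=\{z_j\in U\text{ for some }j>n\}$ decrease to the event $\Omega_\infty$ of infinitely many visits. By L\'evy's zero-one law, $\PP_z(\Omega_n\mid\F_n)\to\mathbf 1_{\Omega_\infty}$ almost surely. By Proposition \ref{prop:wp}(c) and Fatou's lemma, almost surely there is an integer $K$ with $\|u_n\|\le K$ for infinitely many $n$. At those times $\PP_z(\Omega_n\mid\F_n)\ge c_K$ by Step 2. So the limit is positive, and $\PP_z(\Omega_\infty)=1$.
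\end{proof}

This completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:dir}.

\appendix
\section{Well-posedness and a priori estimates}\label{app}

We prove Proposition \ref{prop:wp} for Systems \ref{sys:2d}--\ref{sys:3d}. For Systems \ref{sys:stokes}--\ref{sys:gal} all norms are equivalent, and the estimates \eqref{eq:base} and \eqref{eq:moments} below, with $r_0=0$, suffice.

\medskip\noindent\emph{The stochastic convolution.}
The eigenvalue $A_k$ of $A$ on the mode $k$ is comparable to $|k|^{2(d-1)}$, so $\sum_k|k|^{2s}q_k^2A_k^{-3/4}<\infty$. By the factorization method \cite[Chapter 5]{DPZ}, $\Gamma$ has continuous paths in $X$. Its variance in $X$ is bounded in time. Since it is Gaussian, so are all its moments.

\medskip\noindent\emph{Local theory.}
Let $r\in[\sigma,s]$. For $0\le\kappa<2$ and $0<t\le T$ we have
\[
\|B(u,v)\|_{r-1}\le C\|u\|_r\|v\|_r,\qquad\|e^{-tA}u\|_{r-1+\kappa}\le Ct^{-\kappa/2}\|u\|_{r-1}.
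\]
With $\kappa=1$, the contraction principle gives a unique local solution of \eqref{eq:mild} in $\Hbf^r$, which continues while its norm is bounded. The singular Gr\"onwall inequality shows that bounded solutions depend on $(u_0,\Gamma)$ in a Lipschitz way. Repeated use of $\kappa\le\frac32$ shows that $u_t\in X$ for $t>0$.

\medskip\noindent\emph{Global bounds.}
Put $v=u-\Gamma$, so that $\partial_tv+Av=-B(u,u)$. Let $r_0=1$ if $d=2$ and $r_0=0$ if $d=3$. Conservation of enstrophy or energy gives $\langle B(u,u),u\rangle_{r_0}=0$. Hence
\begin{equation}\label{eq:base}
\frac{\dd}{\dd t}\|v\|_{r_0}^2+c\|v\|_{r_0}^2\le2\big|\langle B(u,u),\Gamma\rangle_{r_0}\big|\le C\|\Gamma\|_3\,\|v+\Gamma\|_{r_0}^2 .
\end{equation}
This bounds $\|v\|_{r_0}$ on $[0,T]$, and shows that it decays exponentially when $\Gamma=0$. When $\Gamma$ is the stochastic convolution, the same cancellation and It\^o's formula give, for every $q\ge2$,
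\begin{equation}\label{eq:moments}
\EE\|u_t\|_{r_0}^q\le e^{-ct}\|u_0\|_{r_0}^q+C_q .
\end{equation}

Now let $K=\|v\|_{r_0}+\|\Gamma\|_r$ and $D=\|v\|_{r+d-1}$. We use the product estimate $\|B(u,u)\|_{r-1}\le C\|u\|_{L^\infty}\|u\|_r$ and the embedding $H^{7/4}\subset L^\infty$. Interpolating each factor between $\Hbf^{r_0}$ and $\Hbf^{r+d-1}$ gives
\[
\frac{\dd}{\dd t}\|v\|_r^2+2cD^2\le C\|v\|_{r+1}\|u\|_{7/4}\|u\|_r\le CK^{3-\vartheta}(K+D)^{\vartheta},\qquad\vartheta=\frac{2r+\frac{11}4-3r_0}{r+d-1-r_0}.
\]
In both dimensions $\vartheta<2$, since $\frac{11}4-r_0<2(d-1)$. By Young's inequality, for some $q\ge3$,
\begin{equation}\label{eq:high}
\frac{\dd}{\dd t}\|v\|_r^2+c\|v\|_r^2\le C(K^3+K^q).
\end{equation}
Estimates \eqref{eq:base} and \eqref{eq:high} give global bounds, uniform for bounded data, and so prove (a). With $\Gamma=0$ they prove (b).

Taking expectations in \eqref{eq:high} with $r=s$ and using \eqref{eq:moments} proves (c). It also shows that $\limsup_t\EE\|u_t\|^2\le C$, with $C$ independent of $u_0\in X$. The process is Feller on $\hat\Hbf$, and $X$ embeds compactly in $\hat\Hbf$. The Krylov-Bogoliubov argument therefore yields a stationary measure $\mu$, and $\int\|u\|^2\,\dd\mu\le C$ by lower semicontinuity. This proves (d).\qed

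\end{document}
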